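# Optimal subcodes of Reed–Solomon product codes over fields of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much distance can be gained by adding $h$ global parity checks to a product of two $[n,r]$ Reed–Solomon codes? With $m=n-r$, the distance is at most $m^2+m\lceil2\sqrt{h+1}\rceil+h+1$. Outside a few extreme ranges, this bound was known to be attained only over exponentially large fields.

For local rate bounded away from 1, we show that fields of polynomial size suffice. The bound is attained exactly whenever $h+1=t^2$ or $t(t+1)$, and within $\sqrt h$ for every $h$. The codes are obtained by forcing the message polynomial to vanish at $h$ random points outside the evaluation grid.

We then give explicit subcodes, over fields of polynomial size, that approach the optimal rate–distance tradeoff at every rate and for any number of factors. They are list decodable in polynomial time up to the optimal radius. They are also maximally recoverable up to an $\varepsilon$ fraction of extra parities.

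## 1. Introduction

Let $A_1,\dots,A_D$ be subsets of a finite field, with $|A_i|=n_i$. Put $G=A_1\times\dots\times A_D$ and $N=|G|$. For $1\le r_i\le n_i$, the *product code* $P$ consists of the evaluations on $G$ of the polynomials with $\deg_{x_i}f<r_i$. We identify codewords with these polynomials. Except in Theorem 3 and its proof, we take
$$n_i=n,\qquad r_i=r,\qquad m=n-r\ge1 .$$

A subcode of codimension $h$ is said to have $h$ *heavy parities*. It keeps the local repair structure of $P$ and may have a much larger distance. Motivated by data availability sampling, Berman, Shany and Tamo [BST] asked for the best tradeoff between dimension and distance, for constructions over small fields, and for efficient decoders.

For $D=2$ and $0\le h<r^2$, define
$$\sigma=\lceil2\sqrt{h+1}\rceil,\qquad d^*(h)=m^2+m\sigma+h+1,\qquad g=\lfloor\sigma^2/4\rfloor-h-1,\qquad \mu=\frac{\sigma}{2m}.$$
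We have $0\le g\le\sqrt h$ (see Section 4), and $g=0$ exactly when $h+1$ is $t^2$ or $t(t+1)$. Also $\mu\le r/m$, so $\mu$ is bounded when the local rate $r/n$ is bounded away from 1.

For $S\subseteq G$, let $P_S$ be the subcode supported in $S$, and let $\nu(S)=\dim P_S$. A subcode of codimension $h$ can correct the erasure of $S$ only if $\nu(S)\le h$. If it corrects every such $S$, it is *maximally recoverable* within $P$.

### Previous results

**Large fields.** The upper bound $d\le d^*(h)$ is a closed form of a bound of Blaum and Hetzler [BH]. The number $d^*(h)$ is the $(h+1)$-st generalized Hamming weight of $P$ [WY, Sch], so maximally recoverable subcodes attain it. The construction of Holzbaur, Puchinger, Yaakobi and Wachter-Zeh [HPYW] gives such subcodes over an extension of degree $r^2$. For $m=1$, optimal codes were constructed in [WZ, BH], in general also over exponentially large fields.

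Maximal recoverability can require exponentially large fields, even for $m=h=1$ [KLR]. See [GHK+, BDG, BG] for that theory.

**Small fields.** The codes of [BST] are explicit over a field of size $N$. They attain $d^*(h)$ for $h\le2$ and for dimensions at most $2r-1$. At positive rate with $h=\Theta(N)$, their distance guarantee falls short by a constant factor. For example, at local rate $3/4$ and overall rate $1/2$ it is about $0.152N$, whereas $d^*\approx0.25N$. Decoding up to half the distance was left open. The small-field codes of [BH] also miss the bound in general.

A union bound shows that random subcodes have distance $d^*(h)-o(N)$. This gives neither exact optimality, nor an explicit code, nor a decoder.

### New results

For a set $Z$ of points, let $P[Z]=\{f\in P: f|_Z=0\}$. Its codimension in $P$ is at most $|Z|$.

**Theorem 1 (exact optimality).** Let $A_1,\dots,A_D\subsetneq\mathbb F_q$ be arbitrary $n$-sets. Let $Z$ consist of $h$ independent uniform points of $\prod_i(\mathbb F_q\setminus A_i)$.

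(a) If $D=2$ and $0\le h<r^2$, then for every integer $0\le\lambda\le g$,
$$\Pr\big[d(P[Z])<d^*(h)-\lambda\big]\le \frac{16\,N^{10+3\mu+6g/(\lambda+1)}}{q}.$$

(b) If $D\ge2$ and $h=t^D-1$ with $1\le t\le r$, then the optimal distance is at most $(m+t)^D$. With $\Gamma=D(1+t/m)^{D-1}$,
$$\Pr\big[d(P[Z])<(m+t)^D\big]\le \frac{8D\,N^{\Gamma^D+3}}{q}.$$

For example, let $D=2$ and $r\le n/2$. Every field with $q\ge32N^{13}$ admits exactly optimal codes for all $h+1\in\{t^2,t(t+1)\}$. Every field with $q\ge32N^{19}$ admits codes within $\sqrt h$ of optimal for all $h$. For arbitrary $n,r,h$, exact optimality needs only $q=N^{O(1+\sqrt h)}$.

The remaining constructions are explicit. They are given by formulas in primitive elements of the fields involved.

**Theorem 2 (explicit codes).** Let $D=2$, let $A_1,A_2\subseteq\mathbb F_q$ be arbitrary $n$-sets, let $1\le h<r^2$, and let $0<\varepsilon\le1$. Over an extension of degree $O((1+\mu)^6\varepsilon^{-3})$ there is an explicit set $Z$ with
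$$|Z|\le(1+\varepsilon)h\qquad\text{and}\qquad d(P[Z])\ge d^*(h).$$

**Theorem 3 (near-maximal recoverability, also from errors).** For $D\ge1$ and $0<\varepsilon\le1$ there is an integer $L=(2D/\varepsilon)^{O(D)}$ with the following property. Let the sets $A_i\subseteq\mathbb F_q$, the degrees $1\le r_i\le n_i$ and the integer $h\ge0$ be arbitrary. Let $\mathbb F_q\subset E\subset F$ be fields with $[E:\mathbb F_q]=(D+2)L$ and $[F:E]=L$.

Then the product code $P$ over $F$ has an explicit $F$-linear subcode $C$ of codimension at most $h+\varepsilon N$ such that:

(a) $C$ corrects every erasure pattern $S$ with $\nu(S)\le h$.

(b) Given $y\in F^G$, one can compute in time $\mathrm{poly}(N,L,\log q)$ an $E$-subspace $\mathcal L\subseteq C$ of dimension at most $L$. It contains every $f\in C$ whose error pattern $S=\{p:f(p)\ne y(p)\}$ satisfies $\nu(S)\le h$.

Taking $D=2$ and $r_1=n_1$ covers ordinary locally recoverable codes. For these, the standard maximally recoverable constructions use fields of size $O(\max(n_1,n_2))^{\min(h,r_2)}$; see [BG].

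**Corollary 4 (the optimal tradeoff, with decoding).** Fix $D\ge1$, $0<\rho<1$, $0<R<\rho^D$ and $\varepsilon>0$. Put
$$\delta=\Big(1-\rho+(\rho^D-R)^{1/D}\Big)^D .$$
Let $n$ be large, let $r=\lfloor\rho n\rfloor$, and let $A_i\subseteq\mathbb F_q$ be arbitrary $n$-sets.

Over an extension of constant degree, $P$ has an explicit linear subcode of rate at least $R$ and relative distance at least $\delta-\varepsilon$. It is list decodable from a $\delta-\varepsilon$ fraction of errors with constant list size. The decoder runs in deterministic time $\mathrm{poly}(N,q)$, or in randomized time $\mathrm{poly}(N,\log q)$.

Conversely, over any field, every linear subcode of rate at least $R$ has relative distance at most $\delta+o(1)$, and has exponentially large lists at radius $\delta+\varepsilon$.

**Limitations.** The exactly optimal codes are randomized, and the explicit codes lose an $\varepsilon$. Our fields have polynomial size when $q=\mathrm{poly}(n)$, but not the linear size achieved in [BST].

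### Method

A product code has exponentially many critical supports, because the zero rows and columns can be chosen freely. Vanishing conditions outside the grid are unaffected by these choices. A stability inequality (Lemma 5) shows that few critical configurations remain once zero rows and columns are removed. This gives Theorem 1.

Vanishing conditions are also preserved under multiplication. One bad codeword therefore produces a large space of bad codewords of slightly higher degree. A folded Wronskian argument, following [FS, GK], rules out such a space. The same multiplicative structure gives the decoder, which builds on the subfield-evaluation method of [GX] and the evasive subspaces of [GR].

## 2. Notation and upper bounds

For $a\in\mathbb Z_{>0}^D$, let $\mathrm{Poly}_a$ be the space of polynomials with $\deg_{x_i}<a_i$. Its dimension is $\mathrm{vol}(a)=\prod a_i$. Let $I_a(T)$ be the subspace vanishing on a point set $T$. Its dimension does not change under field extension. If $a\le a'$ coordinatewise, then
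$$\dim I_{a'}(T)\le\dim I_a(T)+\mathrm{vol}(a')-\mathrm{vol}(a). \tag{1}$$

The Kronecker substitution $\Phi_a:x_i\mapsto X^{a_1\cdots a_{i-1}}$ is a ring homomorphism. It maps $\mathrm{Poly}_a$ bijectively onto the polynomials in $X$ of degree less than $\mathrm{vol}(a)$.

Suppose $P_S\neq0$. Let $S_i\subseteq A_i$ be the $i$-th projection of $S$, and write $|S_i|=m+a_i$. A codeword vanishing on the grid hyperplane $x_i=\alpha$ is divisible by $x_i-\alpha$. Hence $1\le a_i\le r$ and
$$P_S=\Pi_S\cdot W_S,\qquad \Pi_S=\prod_i\prod_{\alpha\in A_i\setminus S_i}(x_i-\alpha),\qquad W_S=I_a\Big(\prod_iS_i\setminus S\Big). \tag{2}$$
In particular, $\nu(S)\le\mathrm{vol}(a)$, with equality when $S$ is a subgrid.

We recall why the upper bounds hold. If $\nu(S)>h$, every subcode of codimension at most $h$ has a nonzero word supported in $S$. A subgrid of side $m+t$ has $\nu=t^D$, so
$$h<t^D,\ t\le r\quad\Longrightarrow\quad d\le(m+t)^D. \tag{3}$$

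For $D=2$, take a subgrid with $a_1=\lfloor\sigma/2\rfloor$ and $a_2=\lceil\sigma/2\rceil$, and delete $g$ of its points. The resulting set has size $d^*(h)$ and has $\nu\ge h+1$. Thus $d\le d^*(h)$.

## 3. A stability inequality

The first term below is a Brunn–Minkowski-type bound on generalized Hamming weights. The second term charges a support for meeting more hyperplanes than necessary.

**Lemma 5.** Let $U\ne0$ be a subspace of $P$ over a field $F$. Let $\nu$ be its dimension, and let $S$ be the union of the supports of its words. Write $|S_i|=m+a_i$, $\bar a=\frac1D\sum a_i$ and $v=\nu^{1/D}$. Then $\bar a\ge v$ and
$$|S|\ge(m+v)^D+m^{D-1}(\bar a-v). \tag{4}$$
If $D=2$, there are also positive integers $b_1,b_2$ with $b_1b_2\ge\nu$ and
$$|S|\ge m^2+\nu+m(a_i+b_i)\qquad(i=1,2). \tag{5}$$

*Proof.* By (2) and the AM–GM inequality, $\bar a\ge v$. We use induction on $D$. For $D=1$, (4) is an equality, so let $D\ge2$.

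Let $b_i$ be the dimension of the $F(x_i)$-span of $U$. Fix a monomial order. The space $U$ has exactly $\nu$ leading exponents. Polynomials whose leading exponents remain distinct after deleting coordinate $i$ are independent over $F[x_i]$. So deleting coordinate $i$ leaves at most $b_i$ distinct exponents.

The Loomis–Whitney inequality [LW] says that for a finite set $\Lambda\subset\mathbb Z^D$, the number $|\Lambda|^{D-1}$ is at most the product of the sizes of these $D$ projections. Therefore
$$b_1\cdots b_D\ge\nu^{D-1}. \tag{6}$$

Fix $i$ and put $U_j=U+x_iU+\dots+x_i^jU$. Multiplication by $x_i$ maps $U_j/U_{j-1}$ onto $U_{j+1}/U_j$, so the increments of $\dim U_j$ are nonincreasing. Since $\dim U_j\ge(j+1)b_i$ for all $j$, every increment is at least $b_i$. Thus $\dim U_m\ge\nu+mb_i$.

For $\alpha\in A_i$, let $w_\alpha$ be the dimension of the restriction of $U$ to $x_i=\alpha$. Then $w_\alpha\le b_i$, because rank cannot increase under specialization. Also $w_\alpha>0$ exactly when $\alpha\in S_i$.

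Elements of $U_m$ have $x_i$-degree less than $n$, so they are determined by their restrictions to these $n$ hyperplanes. On each hyperplane, $U_m$ and $U$ have the same restriction. Hence
$$\sum_{\alpha\in S_i}w_\alpha\ge\nu+mb_i. \tag{7}$$

By induction, the slice of $S$ at $\alpha\in S_i$ has at least $\varphi(w_\alpha)$ points, where $\varphi(w)=(m+w^{1/(D-1)})^{D-1}$. Expanding the power shows that $\varphi$ is concave. So for $0\le w\le b_i$,
$$\varphi(w)\ge m^{D-1}+\frac{w}{b_i}\big(\varphi(b_i)-m^{D-1}\big).$$
Put $\xi_i=\nu/b_i$ and $\zeta_i=b_i^{1/(D-1)}$. Summing over the $m+a_i$ slices and using (7) gives
$$|S|\ge(m+\xi_i)(m+\zeta_i)^{D-1}+m^{D-1}(a_i-\xi_i). \tag{8}$$
For $D=2$ this is (5).

In general, expand the product in (8) in powers of $m$. Since $\xi_i\zeta_i^{D-1}=v^D$, AM–GM shows that the coefficient of $m^{D-k}$ is at least $\binom Dkv^k$. Keeping the coefficient of $m^{D-1}$ exact, we get
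$$|S|\ge(m+v)^D+m^{D-1}\big(a_i+(D-1)\zeta_i-Dv\big).$$
By (6) and AM–GM, the mean of the $\zeta_i$ is at least $v$. Averaging over $i$ proves (4). ∎

## 4. Exact optimality: proof of Theorem 1

Given a target distance $d$, call $S$ *light* if it is the support of a nonzero word of $P$ and $|S|<d$. With $a$ as in (2), put
$$\Delta(S)=h+1-\nu(S),\qquad\kappa(S)=\mathrm{vol}(a)-\nu(S).$$
The number $\Delta$ measures the surplus of heavy parities available for $S$. The number $\kappa$ is the number of grid points needed to cut out $W_S$ inside $\mathrm{Poly}_a$.

**Lemma 6.** Let $c\ge1$. Suppose every light $S$ satisfies $\Delta(S)\ge1$ and $\min(\kappa(S),|S|)\le c\,\Delta(S)$. Then, for $Z$ as in Theorem 1,
$$\Pr[d(P[Z])<d]\le 8DnN^{c+2}/q .$$

*Proof.* We may assume that the right side is less than 1, so $q\ge2n$. The polynomial $\Pi_S$ vanishes at no point of $Z$. By (2), if $d(P[Z])<d$, then for some light $S$ a nonzero element of $W_S$ vanishes on $Z$.

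Fix $\Delta\ge1$. We count the distinct spaces $W_S$ with $\Delta(S)=\Delta$. If $\kappa(S)\le c\Delta$, then $W_S$ is specified by $a$, which determines $\kappa$, together with $\kappa$ grid points. This gives at most $N^{c\Delta+1}$ spaces. Otherwise $|S|\le c\Delta$, which gives at most $N^{c\Delta}$ more.

Fix one such space and reveal the points of $Z$ one at a time. Consider the subspace vanishing on the points seen so far. While it is nonzero, the Schwartz–Zippel lemma shows that the next point fails to lower its dimension with conditional probability at most
$$p=\frac{D(r-1)}{q-n}\le\frac{2Dn}q.$$
The initial dimension is $h+1-\Delta$. If the subspace is still nonzero after $h$ steps, at least $\Delta$ steps have failed. This has probability at most $\binom h\Delta p^\Delta\le(Np)^\Delta$.

Put $x=4DnN^{c+2}/q<1/2$. The total failure probability is at most
$$\sum_{\Delta\ge1}2N^{c\Delta+1}(Np)^\Delta\le\sum_{\Delta\ge1}x^\Delta\le2x. \qquad ∎$$

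**Proof of Theorem 1(b).** The upper bound is (3). Let $S$ be light for $d=(m+t)^D$, and apply Lemma 5 to $U=P_S$. It gives $v<t$, so $\Delta=t^D-v^D\ge1$. It also gives
$$\bar a-v\le\frac{(m+t)^D-(m+v)^D}{m^{D-1}}\le\Gamma(t-v).$$
Since $\Gamma\ge1$, the binomial theorem yields
$$\kappa\le\bar a^D-v^D\le\big(v+\Gamma(t-v)\big)^D-v^D\le\Gamma^D(t^D-v^D)=\Gamma^D\Delta.$$
Apply Lemma 6 with $c=\Gamma^D$. ∎

**Proof of Theorem 1(a).** Put $\tau=\sigma/2$, so $\mu=\tau/m$. By the definition of $\sigma$, we have $\lfloor(\sigma-1)^2/4\rfloor\le h$. Together with the identity $\lfloor j^2/4\rfloor-\lfloor(j-1)^2/4\rfloor=\lfloor j/2\rfloor$, this gives
$$g\le\lfloor\sigma/2\rfloor-1\le\sqrt h .$$

Let $S$ be light for $d=d^*(h)-\lambda$. Apply Lemma 5 to $P_S$, and put $s=\max_i(a_i+b_i)$. From (5) and $b_1b_2\ge\nu$ we get
$$\Delta\ge\lambda+1+m(s-\sigma),\qquad 2s\ge a_1+a_2+\lceil2\sqrt\nu\rceil. \tag{9}$$
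If $\nu\ge h+1$, then $a_1a_2\ge\nu$ gives $a_1+a_2\ge\sigma$. Then (9) gives $s\ge\sigma$ and $\Delta\ge1$, a contradiction. Hence $1\le\Delta\le h$.

If $a_1+a_2<\sigma$, then $a_1a_2\le h$, so $\kappa<\Delta$. From now on assume $a_1+a_2\ge\sigma$.

We claim that $\Delta\ge\lambda+1$. If $\lceil2\sqrt\nu\rceil\ge\sigma-1$, then $2s\ge2\sigma-1$. So $s\ge\sigma$, and the claim follows from (9). Otherwise $\nu\le\lfloor(\sigma-2)^2/4\rfloor$, and
$$\Delta\ge1+\lfloor(\sigma-1)/2\rfloor\ge g+1\ge\lambda+1.$$

Next, (9) gives $\bar a\le s-\sqrt\nu\le2\tau+\Delta/m-\sqrt\nu$. Therefore
$$\kappa\le\bar a^2-\nu\le\Big(2\tau+\frac\Delta m\Big)\Big(2(\tau-\sqrt\nu)+\frac\Delta m\Big).$$
Moreover,
$$\tau-\sqrt\nu\le\frac{\tau^2-\nu}{\tau}\le\frac{\Delta+g+1/4}{\tau}.$$

If $\Delta\le m\tau$, these estimates and the claim give
$$\kappa\le6\Big(\Delta+g+\frac14\Big)+3\mu\Delta\le c\Delta,\qquad\text{where } c=\frac{15}2+3\mu+\frac{6g}{\lambda+1}.$$
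If $\Delta>m\tau$, then $\mu>1$ because $\Delta\le\tau^2$. In this case
$$|S|\le(m+\tau)^2=m\tau(\mu+2+1/\mu)\le(\mu+3)\Delta\le c\Delta.$$
Lemma 6, with $D=2$ and $n=N^{1/2}$, finishes the proof. ∎

## 5. Explicit vanishing sets

We use the folded Wronskian of Forbes–Shpilka [FS] and Guruswami–Kopparty [GK]. The idea of counting conjugate roots also appears in [GK].

**Lemma 7.** Let $E/K$ be an extension of finite fields of degree $L\ge2$. Let $\gamma$ generate $K^*$ and let $\theta$ generate $E^*$. Let $1\le M,s<|K|$, and let $W\subseteq K[X]$ be a space of dimension $w\ge1$ consisting of polynomials of degree less than $M$.

Suppose that a $u$-dimensional subspace of the $E$-span of $W$ vanishes at $\theta\gamma^j$ for all $0\le j<w+s-1$. Then $usL<wM$.

*Proof.* Choose a basis $f_1,\dots,f_w$ of $W$ with distinct degrees, and put
$$\Omega(X)=\det\big(f_l(\gamma^jX)\big)_{0\le j<w,\ 1\le l\le w}\in K[X].$$
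The coefficient of $X^{\sum\deg f_l}$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\gamma^{\deg f_l}$. So $\Omega\ne0$, and $\deg\Omega<wM$.

At $X=\theta\gamma^i$ with $0\le i<s$, the matrix has corank at least $u$. Thus $\Omega$ vanishes there to order at least $u$.

Put $Q=|K|$. Since $\Omega\in K[X]$, the same holds at all the conjugates $\theta^{Q^k}\gamma^i$ with $0\le k<L$. These $sL$ points are distinct. Indeed, $1,Q,\dots,Q^{L-1}$ are distinct modulo $(Q^L-1)/(Q-1)$, so the elements $\theta^{Q^k}$ lie in distinct cosets of $K^*$. Counting roots proves the lemma. ∎

With $L$ constant, Lemma 7 only shows that the subspace vanishing at the given points is small. For spaces of the form $I_a(T)$, we can conclude that it is zero.

**Proposition 8.** Let $a\in\mathbb Z_{>0}^D$, $V=\mathrm{vol}(a)$, $0<\varepsilon\le1$, and let $w\ge0$ be an integer. Let $|K|>2V$, and let $E/K$ have degree $L\ge5(4D)^D\varepsilon^{-D-1}$. Take $\gamma,\theta$ as in Lemma 7. Put $e_i=\lfloor\varepsilon a_i/(4D)\rfloor$ and $B_i=\prod_{l<i}(a_l+e_l)$, and define
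$$Z=\Big\{\big((\theta\gamma^j)^{B_1},\dots,(\theta\gamma^j)^{B_D}\big):\ 0\le j<w+\lfloor\varepsilon V\rfloor\Big\}.$$
No coordinate of a point of $Z$ lies in $K$. For every $a'\le a$ and every $T\subseteq K^D$,
$$\dim I_{a'}(T)\le w\quad\Longrightarrow\quad I_{a'}(T\cup Z)=0 .$$

*Proof.* Put $M=\mathrm{vol}(a+e)$. Then
$$M\le\Big(1+\frac{\varepsilon}{4D}\Big)^DV\le\Big(1+\frac\varepsilon2\Big)V<|K|.$$
The class of $\theta$ in $E^*/K^*$ has order greater than $|K|$, while $1\le B_i\le M$. This proves the statement about coordinates.

Suppose $0\ne f\in I_{a'}(T\cup Z)$ over $E$. Let $W=I_{a'+e}(T)$, which is defined over $K$, and let $w'=\dim W\le M$. By (1),
$$w'\le w+\mathrm{vol}(a'+e)-\mathrm{vol}(a')\le w+M-V\le w+\lfloor\varepsilon V/2\rfloor.$$
The space $f\cdot\mathrm{Poly}_{e+\mathbf 1}$ lies in the $E$-span of $W$ and vanishes on $Z$. Its dimension is
$$u=\prod_i(e_i+1)\ge\Big(\frac{\varepsilon}{4D}\Big)^DV.$$

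Take $s=\lfloor\varepsilon V/2\rfloor+1$, so that $w'+s-1\le w+\lfloor\varepsilon V\rfloor$. Applying Lemma 7 to $\Phi_{a+e}(W)$ gives
$$L<\frac{M^2}{us}\le\frac94\Big(\frac{4D}\varepsilon\Big)^D\frac2\varepsilon .$$
This contradicts the hypothesis on $L$. ∎

**Proof of Theorem 2.** Let $a_0=\min(r,\lfloor(2+\mu)\tau\rfloor)$, where $\tau=\sigma/2$. Since $\tau\le\sqrt{h+1}+\frac12\le2\sqrt h$, we have $a_0^2\le4(2+\mu)^2h$.

Apply Proposition 8 with $K=\mathbb F_{q^4}$, $a=(a_0,a_0)$ and $w=h$, and with $\varepsilon/(4(2+\mu)^2)$ in place of $\varepsilon$. This gives a set $Z$ of at most $(1+\varepsilon)h$ points over an extension $E$ of the stated degree.

Let $S$ be light for $d^*(h)$ in the product code over $E$. By (9) with $\lambda=0$ and the argument following it, $\nu(S)\le h$ and
$$a_i\le\sigma+h/m\le(2+\mu)\tau.$$
So $a_i\le a_0$. By Proposition 8, no nonzero element of $W_S$ vanishes on $Z$. The polynomial $\Pi_S$ has no zero in $Z$, because the coordinates of $Z$ lie outside $K$. By (2), $P[Z]$ has no word with support $S$. ∎

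## 6. Decoding

The decoder will confine all candidate messages to a space of small dimension over a rational function field. We first construct a few linear conditions that cut every such space down to constant dimension. Evasive subspaces of this kind appear in [GX, GR], where they are linear over a subfield. We need conditions that are linear over the whole alphabet.

**Lemma 9.** Let $\ell\ge1$, $B\ge2$ and $w=\ell B$. Let $F/E$ be an extension of finite fields of degree $L\ge w^3B$, with $|E|>w^2B$. Let $\gamma$ and $\theta$ generate $E^*$ and $F^*$, and put
$$\Psi(Y)=\prod_{j=0}^{w-1}(Y-\theta\gamma^j).$$
Let $c_0,\dots,c_{J-1}\in E$ be distinct. Let $\mathcal E$ be the $F$-space of polynomials
$$f=\sum_{i=0}^JX^{iB}f^{(i)}(X),\qquad\deg f^{(i)}<B,$$
that satisfy the $J$ conditions $f^{(i)}(\Psi(c_i))=0$ for $0\le i<J$.

Then $\dim_E(\mathcal E\cap\mathcal M)\le w^2B$ for every $E(X)$-subspace $\mathcal M\subseteq F(X)$ of dimension at most $\ell$.

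*Proof.* The $E[X]$-module $\mathcal M\cap F[X]$ is free of rank at most $\ell$. So its remainders modulo $X^B$ form an $E$-space $H$ of dimension $p\le w$. Let $v_1,\dots,v_p$ be a basis of $H$.

Expand each $v_l(\Psi(Y))$ in a basis of $F$ over $E$. These expansions are the columns of an $L\times p$ matrix $\mathsf A(Y)$ over $E[Y]$, whose entries have degree at most $w(B-1)$.

*Claim: $\mathsf A$ has rank $p$ over $E(Y)$.* Otherwise Cramer's rule gives $g_1,\dots,g_p\in E[Y]$, not all zero and of degree less than $w^2B$, such that $\sum_lg_l(Y)v_l(\Psi(Y))=0$. Write
$$\sum_lg_l(Y)v_l(X)=\sum_jG_j(Y)X^j.$$
The $v_l$ are independent over $E$, so some $G_j$ is nonzero. Since $\sum_jG_j\Psi^j=0$, the first nonzero $G_j$ is divisible by $\Psi$. It also lies in the $F$-span of the $g_l$.

Apply Lemma 7 to the extension $F/E$ and the $E$-span of the $g_l$, with $u=s=1$ and $M=w^2B$. It gives $L<w^3B$, a contradiction. This proves the claim.

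Let $H_i=\{v\in H:v(\Psi(c_i))=0\}$. Because $c_i\in E$, we have $\dim_EH_i=\dim\ker\mathsf A(c_i)$. A nonzero $p\times p$ minor of $\mathsf A$ has degree at most $w^2(B-1)$, and vanishes at $c_i$ to order at least $\dim H_i$. Hence
$$\sum_{i<J}\dim H_i\le w^2(B-1).$$

Finally, filter $\mathcal E\cap\mathcal M$ by divisibility by $X^{iB}$. If $f\in\mathcal E\cap\mathcal M$ is divisible by $X^{iB}$, then $f/X^{iB}\in\mathcal M\cap F[X]$, so $f^{(i)}\in H$. The $i$-th quotient of the filtration therefore embeds in $H_i$ for $i<J$, and in $H$ for $i=J$. The total dimension is at most $w^2(B-1)+w\le w^2B$. ∎

### Proof of Theorem 3

**Parameters.** Write $r=(r_1,\dots,r_D)$ and put
$$\eta=\frac{\varepsilon}{8D},\qquad e_i=\lfloor\eta n_i\rfloor,\qquad a=r+e,\qquad V=\mathrm{vol}(a).$$
Then
$$V-\mathrm{vol}(r)\le\big((1+\eta)^D-1\big)N\le\varepsilon N/4,$$
and in particular $V\le5N/4$. Let $\ell=\lfloor\eta^{-D}\rfloor$, $B=\lceil4/\varepsilon\rceil$, and
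$$L=\max\Big(\ell^3B^4,\ \big\lceil5(4D)^D(8/\varepsilon)^{D+1}\big\rceil\Big).$$
Let $K=\mathbb F_{q^{D+2}}$, so that $[E:K]=L$. We have $|K|\ge4N>2V$ and $|E|\ge2^L>\ell^2B^3$.

**The code.** Apply Proposition 8 to $E/K$, with $w=h+V-\mathrm{vol}(r)$ and with $\varepsilon/8$ in place of $\varepsilon$. This gives $Z\subseteq E^D$ with $|Z|\le h+\varepsilon N/2$. By (1),
$$\nu(S)\le h\quad\Longrightarrow\quad I_a\big((G\setminus S)\cup Z\big)=0. \tag{10}$$
Take $\mathcal E$ from Lemma 9 with $J=\lfloor V/B\rfloor\le\varepsilon N/2$. Define
$$C=\{f\in P[Z]:\ \Phi_a(f)\in\mathcal E\}.$$
This is an $F$-linear subcode of codimension at most $h+\varepsilon N$. Part (a) follows from (10).

**The decoder.** Fix a basis $\beta_1,\dots,\beta_L$ of $F$ over $E$. Write the received word as $y=\sum_j\beta_jy_j$, with $y_j\in E^G$. Likewise write $f=\sum_j\beta_jf_j$ for $f\in C$, where each $f_j$ has coefficients in $E$.

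1. Compute the $E$-space $\mathcal R$ of tuples $(g_1,\dots,g_L)$ of polynomials in $\mathrm{Poly}_{e+\mathbf 1}$ over $E$ such that
$$\sum_jg_j(p)\,y_j(p)=0\qquad\text{for all }p\in G.$$
2. Output
$$\mathcal L=\Big\{f\in C:\ \sum_jg_jf_j=0\text{ as a polynomial, for all }(g_j)\in\mathcal R\Big\}.$$

Both steps solve linear systems over $E$ of size $\mathrm{poly}(N,L)$.

**Every required codeword lies in $\mathcal L$.** Let $f\in C$ have error pattern $S$ with $\nu(S)\le h$, and let $(g_j)\in\mathcal R$. All points of $G$ and $Z$ have coordinates in $E$. Hence each $f_j$ agrees with $y_j$ on $G\setminus S$, and each $f_j$ vanishes on $Z$.

The polynomial $\sum_jg_jf_j\in\mathrm{Poly}_a$ therefore vanishes on $(G\setminus S)\cup Z$. By (10), it is zero.

**The space $\mathcal L$ is small.** Let $u=\mathrm{vol}(e+\mathbf 1)\ge\eta^DN$. Counting equations gives $\dim_E\mathcal R\ge Lu-N$.

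Apply $\Phi_a$ coordinatewise, and let $k$ be the dimension of the $E(X)$-span of $\Phi_a(\mathcal R)$. Some projection onto $k$ of the $L$ coordinates is injective on this span. It is then injective on $\mathcal R$, so $\dim_E\mathcal R\le ku$. Consequently $L-k\le N/u\le\eta^{-D}$, and so $L-k\le\ell$.

It follows that
$$\mathcal M=\Big\{\sum_j\beta_j\phi_j:\ \phi_j\in E(X),\ \ \sum_j\Phi_a(g_j)\phi_j=0\text{ for all }(g_j)\in\mathcal R\Big\}$$
has dimension at most $\ell$ over $E(X)$. The map $\Phi_a$ embeds $\mathcal L$ in $\mathcal E\cap\mathcal M$. Lemma 9 gives $\dim_E\mathcal L\le\ell^2B^3\le L$. ∎

### Proof of Corollary 4

We may assume $\varepsilon<\delta$. Apply Theorem 3 with a small constant $\varepsilon'>0$ and with $h=r^D-\lceil(R+\varepsilon')N\rceil$. The resulting code has rate at least $R$. For small enough $\varepsilon'$ and large $n$, we have $h\ge0$ and
$$(m+h^{1/D})^D\ge(\delta-\varepsilon/2)N.$$
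By Lemma 5, every $S$ with $|S|<(\delta-\varepsilon/2)N$ has $\nu(S)\le h$. So the distance is at least $(\delta-\varepsilon/2)N$, and $\mathcal L$ contains all codewords within distance $(\delta-\varepsilon)N$ of $y$. Since $|\mathcal L|\le|F|=q^{O(1)}$, enumeration gives the deterministic decoder.

For the list size and the randomized decoder, we use the pruning argument of Kopparty, Ron-Zewi, Saraf and Wootters [KRSW]. Sample $L$ independent uniform coordinates. If exactly one element of $\mathcal L$ agrees with $y$ on all of them, output it.

Fix a codeword $f$ within distance $(\delta-\varepsilon)N$ of $y$. Consider the subspace of $\mathcal L$ vanishing on the coordinates sampled so far. While it is nonzero, it contains a word of weight at least $(\delta-\varepsilon/2)N$. So with probability at least $\varepsilon/2$, the next coordinate is error-free for $f$ and lowers the dimension. Once the subspace is zero, the next coordinate is still error-free with probability at least $\varepsilon/2$.

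Thus $f$ is output with probability at least $(\varepsilon/2)^L$. There are therefore at most $(2/\varepsilon)^L$ such codewords. A constant number of repetitions finds them all with probability at least $2/3$, and outputs far from $y$ are discarded.

For the converse, a subcode of rate at least $R$ has codimension at most $r^D-RN$. By (3), its relative distance is at most $\delta+o(1)$. Now take the largest $t\le r$ with $(m+t)^D\le(\delta+\varepsilon)N$. A subgrid of side $m+t$ supports a subspace of the subcode of dimension at least $t^D-r^D+RN=\Omega(N)$. All its words lie within distance $(\delta+\varepsilon)N$ of the zero word. ∎

## 7. Open problems

Three questions remain. Can Theorem 1 be derandomized without loss? Do polynomial fields give exact optimality when $g$ is unbounded? Can the exponent of the field size in Corollary 4 be made independent of $\varepsilon$?
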